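\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title[Central derivatives over real quadratic fields]
{On the non-vanishing of central derivatives for ring class characters of a real quadratic field}
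\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of even weight and trivial character, and let $K$ be a real quadratic field. Suppose that the twist of $f$ by some ring class character of $K$ has root number $-1$. We prove that there are ring class characters of $K$ of arbitrarily large order for which the twisted $L$-function has a simple zero at the centre. This is an analogue for real quadratic fields of the theorem of Cornut and Vatsal, in the setting of Darmon's Stark--Heegner points. More precisely, for every large $c$ in an explicit infinite set, the ring class group of conductor $c$ gives at least $c^{25/128-o(1)}$ such twists. The proof rests on an asymptotic formula for a weighted first moment of the central derivatives, and uses no formula of Gross--Zagier type.
\end{abstract}

\maketitle

\section{Introduction}

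Most of what is known about rational points on elliptic curves over class fields comes from $L$-functions with a simple zero at the centre. Let $E$ be an elliptic curve over $\Q$ and let $K$ be a quadratic field. The root number of $L(E/K,\chi,s)$ is essentially constant as $\chi$ runs over the ring class characters of $K$, and when it equals $-1$ one expects the central derivative to be non-zero for most $\chi$. If $K$ is imaginary and $\chi$ has $p$-power conductor, this is a conjecture of Mazur \cite{Ma}. It was proved by Rohrlich \cite{Ro} for curves with complex multiplication by $K$, and by Cornut and Vatsal \cite{Co,Va,CV} under a Heegner hypothesis. The latter work shows that Heegner points are non-torsion and then appeals to the Gross--Zagier formula \cite{GZ}. Templier \cite{Te} later gave a purely analytic treatment of the class group characters of a varying imaginary quadratic field.

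If $K$ is real, the characters with a simple zero are those for which the Stark--Heegner points of Darmon \cite{Da} are predicted to have infinite order. Here the methods of Cornut and Vatsal do not apply. The ring class groups of $p$-power conductor have bounded order, so that there is no anticyclotomic tower. Moreover, although integral formulae for the derivatives exist \cite{VO}, a relation with heights of points is known only for quadratic $\chi$ \cite{BD}. In that case $L(E/K,\chi,s)$ is a product of two quadratic twists of $L(E,s)$, and the recently announced proof of Goldfeld's conjecture \cite{OA} supplies infinitely many quadratic $\chi$ with a simple zero (compare \cite{SNV}). This says nothing about characters of higher order. As far as we are aware, it was not known for any $E$ and any real $K$ that simple zeros occur for characters of unbounded order. Constantinescu and Nordentoft \cite{CN} obtain non-vanishing of central \emph{values} on average over real quadratic fields, and they ask at the end of \cite[\S 2]{CN} whether Templier's methods can be made to work in the real case. In this paper we prove the existence of such simple zeros for every real quadratic field and every newform of even weight, whenever the root number allows it.

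Let $f$ be a holomorphic newform of even weight $k\geqs 2$, level $N$ and trivial character, and let $\pi$ be the unitary cuspidal representation which it generates. Let $K$ be a real quadratic field with discriminant $D$, ring of integers $\OO$ and quadratic character $\eta$, and write $\pi_K$ for the base change of $\pi$ to $K$. A \emph{ring class character} is a Hecke character $\xi$ of $K$ of finite order which is trivial on $\A_\Q^\times$. We put
\[L(s,f,\xi)=L(s,\pi_K\otimes\xi).\]
This has a functional equation relating $s$ to $1-s$, with root number $w(f,\xi)=\pm1$. If $D$ and the conductor of $\xi$ are prime to $N$, then $w(f,\xi)=\eta(N)$. For $c\geqs1$, let $\OO_c=\Z+c\OO$, let $\varepsilon_c>1$ be the fundamental unit of $\OO_c$, and put $R_c=\log\varepsilon_c$.

Throughout the paper we fix a ring class character $\xi$ with $w(f,\xi)=-1$, and a positive integer $M$ divisible by $2ND$ and by every prime above which $\xi$ ramifies. Define
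\[\mathcal{C}=\{c\geqs3:\ (c,M)=1,\ R_c\leqs(\log c)^{21/20}\}.\]
This set is infinite (Lemma \ref{lem:lucas}). For example, if $K=\Q(\sqrt5)$, it contains every large Fibonacci number of even index which is prime to $M$. Our main result is the following.

\begin{ithm}[Theorem \ref{thm:main}]
Let $\delta>0$. For every sufficiently large $c\in\mathcal{C}$, there are at least $c^{25/128-\delta}$ characters $\chi$ of $\Pic(\OO_c)$ such that $\xi\chi$ has order greater than $(\log c)^{1/6}$ and
\[\ord_{s=1/2}L(s,f,\xi\chi)=1.\]
\end{ithm}

No coprimality between $N$, $D$ and the conductor of $\xi$ is assumed, and $f$ may have complex multiplication.

We now describe the proof. In Section \ref{sec:ring} we introduce a subgroup $X_c$, of bounded index in the character group of $\Pic(\OO_c)$, on which $w(f,\xi\chi)=-1$. Write $c_\chi$ for the conductor of $\chi\in X_c$ and put $\nu(\chi)=2^{\omega(c/c_\chi)}$, where $\omega$ counts distinct prime factors. In Section \ref{sec:moment} we attach to $\chi$ an explicit positive Euler product $Z(\half,\chi)$, equal to $L(1,\Sym^2f)L(1,\eta)/\zeta(2)$ up to the factors at the primes dividing $Mc_\chi$. The main theorem is deduced from the following formula.

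\begin{ithm}[Theorem \ref{thm:moment}]
For $c\in\mathcal{C}$, we have
\[\sum_{\chi\in X_c}\nu(\chi)L'(\half,f,\xi\chi)=4\log c\sum_{\chi\in X_c}\nu(\chi)Z(\half,\chi)+O\big(c(\log c)^{-1/19}\big),\]
and the main term is at least $c(\log c)^{-1/20-o(1)}$.
\end{ithm}

As in \cite{Ro} and \cite{Te}, we average an approximate functional equation, which leaves a sum over the principal ideals of $\OO_c$ of norm up to about $c^2$. The ideals stable under conjugation give the main term. The other ideals correspond to lattice points in a hyperbolic sector of angle $R_c$, and we do not know how to find cancellation among them. However, if $R_c$ is about $\log c$, a count of these points already gives a bound of the size of the main term, thanks to the factor $\log c$ produced by differentiation. It is therefore enough to save a small power of $\log c$. We do this in Section \ref{sec:sieve}, using the fact that Hecke eigenvalues are small on average in absolute value. The idea of giving up signs in exchange for such a saving is due to Holowinsky \cite{Ho}, and builds on \cite{EMS}. Sieve bounds for sums over an ideal class also appear in the work of Khayutin \cite{Kh}. The estimate we use is Henriot's form \cite{He} of the theorem of Nair and Tenenbaum \cite{NT}.

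Because the saving is so small, we cannot isolate the primitive characters by M\"obius inversion. That would cost a factor $2^{\omega(c)}$, and we have no useful bound for $\omega(c)$ on $\mathcal{C}$. We keep the imprimitive characters instead, and multiply their $L$-functions by symmetric Dirichlet polynomials which give every approximate functional equation the same leading length. This is the origin of the weight $\nu(\chi)$.

In Section \ref{sec:proof} we complete the proof of the moment formula. We then combine it with a subconvexity bound, as Michel and Venkatesh \cite{MV} do for imaginary fields, to count the simple zeros. As an application, let $E/\Q$ be an elliptic curve whose conductor $N$ satisfies $\eta(N)=-1$. Then $L(E,\varrho,s)$ has a simple zero at $s=1$ for even dihedral Artin representations $\varrho$ induced from $K$ with arbitrarily large image (Corollary \ref{cor:elliptic}). Our method does not give a positive proportion of simple zeros, and it does not apply to conductors with large regulator.

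\smallskip
\noindent\emph{Notation.} Implied constants may depend on $f$, $K$, $\xi$, $M$ and on an arbitrarily small $\delta>0$. The letter $C$ denotes an absolute constant. Both $C$ and $\delta$ may change from line to line. We write $\tau$ for the divisor function. We always take $c$ to be large, and put $\LL=\log\log c$. We use without comment the standard bounds $C^{\omega(c)}\tau(c)\ll c^\delta$, $\prod_{p\mid c}(1+1/p)\ll\LL$ and $\sum_{p\mid c}(\log p)/p\ll\LL$.

\section{The Ring Class Characters}\label{sec:ring}

Conjugation in $K$ is denoted by $\alpha\mapsto\alpha'$. Unless we say otherwise, an ideal is a non-zero ideal of $\OO$. We call $\fa$ \emph{stable} if $\fa=\fa'$, that is, if $\fa$ is a rational integer times a product of ramified primes.

Let $d\geqs1$ be prime to $M$. An ideal $\fa$ prime to $d$ has a class in $\Pic(\OO_d)$, namely that of $\fa\cap\OO_d$. This class is trivial if and only if $\fa$ has a generator in $\OO_d$. Let $G_d$ be the quotient of $\Pic(\OO_d)$ by the subgroup generated by the ramified primes. This subgroup is killed by $2$ and has order at most $2^{\omega(D)}$. Let $X_d$ be the character group of $G_d$, and put $h(d)=\#G_d$. The class number formula for orders gives
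\begin{equation}\label{eq:class}
h(d)R_d\asymp d\prod_{p\mid d}\Big(1-\frac{\eta(p)}{p}\Big).
\end{equation}

We regard $\chi\in X_d$ as a ring class character. Its conductor is stable and prime to $D$, so it equals $c_\chi\OO$ for a divisor $c_\chi$ of $d$. We write $\chi(\fa)$ for the value of the primitive character, which is zero when $\fa$ is not prime to $c_\chi$. If $d\mid c$, then $X_d=\{\chi\in X_c: c_\chi\mid d\}$ and $R_d\leqs R_c$.

\begin{lem}\label{lem:lucas}
Put $\varepsilon=\varepsilon_1^2$ and $c_n=(\varepsilon^n-\varepsilon^{-n})/(\varepsilon-\varepsilon^{-1})$. Then $R_{c_n}\leqs\log c_n+\log\varepsilon$ for $n\geqs 1$. There is an integer $n_0\geqs1$ such that $c_n\in\mathcal{C}$ for all large $n\equiv1\bmod n_0$.
\end{lem}

\begin{proof}
We have $c_0=0$, $c_1=1$ and $c_{n+1}=(\varepsilon+\varepsilon')c_n-c_{n-1}$. Hence the $c_n$ are integers and the sequence is purely periodic modulo $M$. If $n_0$ is its period, then $c_n\equiv1\bmod M$ for $n\equiv1\bmod n_0$. The unit $\varepsilon^n=c_n\varepsilon-c_{n-1}$ lies in $\OO_{c_n}$, so $R_{c_n}\leqs n\log\varepsilon$. Since $c_n\geqs\varepsilon^{n-1}$, the lemma follows.
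\end{proof}

When the regulator is small, the trivial class contains no small ideals apart from the stable ones.

\begin{lem}\label{lem:gap}
Let $d>1$ be prime to $M$. Then $R_d\geqs\log d$. If $\fa$ is an ideal prime to $d$ which is trivial in $G_d$ and is not stable, then
\[\log\Nm\fa\geqs\frac{(\log d)^2}{6R_d}.\]
\end{lem}

\begin{proof}
Every $\beta\in\OO_d\setminus\Z$ satisfies $|\beta-\beta'|\geqs d\sqrt D>2d$, and therefore
\begin{equation}\label{eq:large}
\max(|\beta|,|\beta'|)>d.
\end{equation}
Taking $\beta=\varepsilon_d$ gives the first assertion.

The ideal $\fa^2$ is trivial in $\Pic(\OO_d)$, so it has a generator $\alpha\in\OO_d$. Put $m=\lceil2R_d/\log d\rceil$, so that $m\leqs3R_d/\log d$. We have $\log|\varepsilon_d/\varepsilon_d'|=2R_d$. By Dirichlet's approximation theorem, there are integers $i,j$ with $1\leqs i\leqs m$ such that $\beta=\alpha^i\varepsilon_d^j$ satisfies $\big|\log|\beta/\beta'|\big|\leqs2R_d/m$. As $\beta$ generates $\fa^{2i}$, which is not stable, $\beta\notin\Z$. Now $|\beta\beta'|=(\Nm\fa)^{2i}$, and \eqref{eq:large} gives
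\[d<(\Nm\fa)^m\exp(R_d/m)\leqs(\Nm\fa)^m\sqrt d.\]
Thus $\log\Nm\fa>(\log d)/(2m)$, as required.
\end{proof}

Put $\Pi=\pi_K\otimes\xi$. We have $\pi\not\cong\pi\otimes\eta$, because $\pi_\infty$ is a discrete series, whereas a representation induced from a real quadratic field is a principal series at infinity. Hence $\Pi$ is cuspidal \cite{La}. Its conjugate is isomorphic to its contragredient, and it is tempered at every finite place by Deligne's theorem. Write $L(s,\Pi)=\sum_\fa a(\fa)\Nm\fa^{-s}$. Then
\begin{equation}\label{eq:coeff}
a(\fa')=\overline{a(\fa)},\qquad |a(\fp^i)|\leqs i+1
\end{equation}
for all ideals $\fa$ and primes $\fp$. For $\chi\in X_d$ the conductors of $\chi$ and $\Pi$ are coprime, so
\[L(s,f,\xi\chi)=\sum_\fa a(\fa)\chi(\fa)\Nm\fa^{-s}.\]

\begin{prop}\label{prop:fe}
Put $\gamma(u)=(2\pi)^{-2u}\Gamma(k/2+u)^2/\Gamma(k/2)^2$. There is a constant $Q_0>0$ such that, for all $d$ prime to $M$ and all $\chi\in X_d$,
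\[(Q_0c_\chi^2)^u\gamma(u)L(\half+u,f,\xi\chi)\]
is an odd entire function of $u$, rapidly decreasing in vertical strips.
\end{prop}

\begin{proof}
If $\mathfrak n$ is the conductor of $\Pi$, that of $\Pi\otimes\chi$ is $c_\chi^2\mathfrak n$. With $Q_0=D(\Nm\mathfrak n)^{1/2}$, the function in the statement is thus a constant multiple of the completed $L$-function. It remains to check that $w(f,\xi\chi)=w(f,\xi)$.

We use an additive character of $\A_K/K$ which factors through the trace. For a place $v$ of $\Q$, let $w_v$ be the product of the local root numbers of $\Pi\otimes\chi$ above $v$. Suppose first that $v$ splits in $K$; this includes $v=\infty$. For some character $\mu$ of $\Q_v^\times$ we then have
\[w_v=\epsilon(\half,\pi_v\otimes\mu)\,\epsilon(\half,\pi_v\otimes\mu^{-1})=\mu(-1)^2=1.\]
If $v$ does not split and $v\nmid d$, then $\chi_v$ is trivial, by the definition of $G_d$. Finally, let $v\mid d$ be inert. Then $\pi_v$ is an unramified principal series and $\xi_v$ is trivial. Hence, for some character $\mu$ of $K_v^\times$ factoring through the norm,
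\[w_v=\epsilon(\half,\chi_v\mu)\,\epsilon(\half,\chi_v\mu^{-1})=\epsilon(\half,\chi_v\mu)\,\epsilon(\half,\chi_v^{-1}\mu^{-1})=(\chi_v\mu)(-1)=1.\]
The second equality holds because local root numbers are invariant under conjugation. In each case $w_v$ is independent of $\chi$.
\end{proof}

\section{The Weighted First Moment}\label{sec:moment}

\subsection{An Approximate Functional Equation}

From now on $c\in\mathcal{C}$, and $Q=Q_0c^2$. For $\chi\in X_c$, define
\[H_\chi(u)=\prod_{p^i\,\|\,c/c_\chi}\big(p^{2iu}+p^{-2iu}\big),\]
the product being taken over the primes dividing $c/c_\chi$. This is an even function with $H_\chi(0)=\nu(\chi)$, and
\begin{equation}\label{eq:length}
(Q_0c_\chi^2)^uH_\chi(u)=Q^u\prod_{p^i\,\|\,c/c_\chi}\big(1+p^{-4iu}\big).
\end{equation}
For an ideal $\fa$, put
\[T(\fa,\chi)=\frac{a(\fa)\chi(\fa)}{\sqrt{\Nm\fa}}\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac{Q_0c_\chi^2}{\Nm\fa}\Big)^uH_\chi(u)\gamma(u)\frac{du}{u^2}.\]

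\begin{lem}\label{lem:afe}
We have $\sum_{\chi\in X_c}\nu(\chi)L'(\half,f,\xi\chi)=2S_1+2S_2$, where
\[S_1=\sum_{\chi\in X_c}\sum_{\fa=\fa'}T(\fa,\chi),\qquad S_2=\sum_{\chi\in X_c}\sum_{\fa\neq\fa'}T(\fa,\chi).\]
\end{lem}

\begin{proof}
Let $\Phi(u)$ be the product of $H_\chi(u)$ with the function in Proposition \ref{prop:fe}. Then $\Phi$ is odd and $\Phi'(0)=\nu(\chi)L'(\half,f,\xi\chi)$. Put $I=\frac1{2\pi i}\int_{(2)}\Phi(u)u^{-2}du$. Moving the line of integration to $\mathrm{Re}(u)=-2$ and replacing $u$ by $-u$, we find $I=\Phi'(0)-I$. Expanding the Dirichlet series gives $I=\sum_\fa T(\fa,\chi)$.
\end{proof}

\subsection{The Stable Ideals}

Let $Z_p(s)$ be the sum of $a(\fa)\Nm\fa^{-s}$ over the stable ideals of $p$-power norm. By \eqref{eq:coeff} it converges absolutely for $\mathrm{Re}(s)>0$. Put $Z(s)=\prod_pZ_p(s)$. A character $\chi\in X_c$ takes the value $1$ on every stable ideal prime to $c_\chi$, so
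\[Z(s,\chi):=\sum_{\fa=\fa'}\frac{a(\fa)\chi(\fa)}{\Nm\fa^s}=Z(s)\prod_{p\mid c_\chi}Z_p(s)^{-1}.\]
Let $\lambda(n)$ be the Hecke eigenvalues of $f$, normalised so that $|\lambda(p)|\leqs2$.

\begin{lem}\label{lem:Z}
Let $\chi\in X_c$. The function $Z(s,\chi)$ is holomorphic for $\mathrm{Re}(s)>1/4$, and is $O(c^\delta(1+|s|)^C)$ for $\mathrm{Re}(s)\geqs3/8$. The value $Z(\half,\chi)$ is positive, and
\[\LL^{-C}\ll Z(\half,\chi)\ll\LL^C,\qquad Z'(\half,\chi)/Z(\half,\chi)\ll\LL.\]
\end{lem}

\begin{proof}
Let $p\nmid M$, and write $\lambda(p)=z+z^{-1}$ and $x=p^{-2s}$. Then $Z_p(s)=\sum_i\lambda(p^i)^2x^i$ if $p$ splits, and $Z_p(s)=(1-z^2x)^{-1}(1-z^{-2}x)^{-1}$ if $p$ is inert. In both cases
\begin{equation}\label{eq:Zp}
Z_p(s)=\frac{1-x^2}{(1-z^2x)(1-x)(1-z^{-2}x)(1-\eta(p)x)}.
\end{equation}
With a superscript $M$ indicating that the Euler factors at $M$ are removed, it follows that
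\[Z(s)=\frac{L^M(2s,\Sym^2f)\,L^M(2s,\eta)}{\zeta^M(4s)}\prod_{p\mid M}Z_p(s).\]
The two $L$-functions in the numerator are entire, of polynomial growth in vertical strips, and positive at $1$ (see \cite{GJ,Sh} for the first).

Now let $p\mid M$. If $p$ splits, then $Z_p(\half)=\sum_i|a(\fp^i)|^2p^{-i}>0$ by \eqref{eq:coeff}. Otherwise $Z_p(s)$ is the Euler factor of $\Pi$ above $p$. For $s>0$ it is real, finite and non-zero, and it tends to $1$ as $s\to\infty$, so it is positive. Hence $Z(\half)>0$.

For $p\mid c$, formula \eqref{eq:Zp} shows that $Z_p(s)^{-1}$ is holomorphic for $\mathrm{Re}(s)>0$ and is $O(1)$ for $\mathrm{Re}(s)\geqs3/8$. It also gives $Z_p(\half)>0$, $\log Z_p(\half)\ll1/p$ and $Z_p'(\half)/Z_p(\half)\ll(\log p)/p$. The lemma follows on taking the product over $p\mid c_\chi$.
\end{proof}

\begin{prop}\label{prop:S1}
We have
\[S_1=2\log c\sum_{\chi\in X_c}\nu(\chi)Z(\half,\chi)+O\Big(\frac{c\,\LL^C}{\log c}\Big).\]
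\end{prop}

\begin{proof}
The contribution of $\chi$ to $S_1$ is
\[\frac1{2\pi i}\int_{(2)}(Q_0c_\chi^2)^uH_\chi(u)\gamma(u)Z(\half+u,\chi)\frac{du}{u^2}.\]
Move the line to $\mathrm{Re}(u)=-1/8$. There $|H_\chi(u)|\leqs\nu(\chi)(c/c_\chi)^{1/4}$, so the new integral is $O(c^{1/4+\delta}c_\chi^{-1/2})$. At most $h(d)\ll d\LL$ characters have conductor $d$. These integrals therefore contribute $O(c^{3/4+\delta})$ in all.

Since $H_\chi'(0)=0$, Lemma \ref{lem:Z} shows that the residue at $u=0$ is
\[\nu(\chi)Z(\half,\chi)\big(2\log c-2\log(c/c_\chi)+O(\LL)\big).\]
The last two terms contribute
\[\ll\LL^C\sum_{e\mid c}2^{\omega(e)}(1+\log e)\,h(c/e).\]
The divisors $e>\sqrt c$ give $O(c^{1/2+\delta})$. For $e\leqs\sqrt c$ we have $h(c/e)\ll c\LL/(e\log c)$, by \eqref{eq:class} and Lemma \ref{lem:gap}. Writing $\log e=\sum_{p^i\|e}i\log p$, we see that
\[\sum_{e\mid c}\frac{2^{\omega(e)}(1+\log e)}{e}\ll\Big(1+\sum_{p\mid c}\frac{\log p}p\Big)\prod_{p\mid c}\Big(1+\frac 2{p-1}\Big)\ll\LL^C.\]
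This proves the proposition.
\end{proof}

\subsection{Statement of the Asymptotic Formula}

We shall show in Section \ref{sec:sieve} that $S_2$ is of smaller order than $S_1$. This leads to the following theorem, whose proof is completed in Section \ref{sec:proof}.

\begin{thm}\label{thm:moment}
For $c\in\mathcal{C}$, we have
\[\sum_{\chi\in X_c}\nu(\chi)L'(\half,f,\xi\chi)=4\log c\sum_{\chi\in X_c}\nu(\chi)Z(\half,\chi)+O\big(c(\log c)^{-1/19}\big).\]
The main term is $\gg c(\log c)^{-1/20}\LL^{-C}$.
\end{thm}

\section{Sums over Ring Classes}\label{sec:sieve}

\subsection{Hecke Eigenvalues at the Split Primes}

Let $F$ be the multiplicative function with $F(p)=|\lambda(p)|$ for $p\nmid M$, and $F(p^i)=(i+1)^2$ for all other prime powers. By \eqref{eq:coeff},
\begin{equation}\label{eq:major}
|a(\fa)|\leqs F(\Nm\fa),\qquad F(n)\leqs\tau(n)^2.
\end{equation}
The next lemma is the argument of \cite{EMS} and \cite{Ho}, restricted to the primes which split in $K$.

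\begin{lem}\label{lem:primes}
For $x\geqs3$, we have
\[\sum_{p\leqs x,\ p\nmid M}\frac{(1+\eta(p))(|\lambda(p)|-1)}p\leqs-\frac1{18}\log\log x+O(1).\]
\end{lem}

\begin{proof}
Put $b(p)=\lambda(p)^2-1$. With $t=|\lambda(p)|\leqs2$, we have
\begin{equation}\label{eq:ineq}
\frac{b(p)}2-\frac{b(p)^2}{18}-(t-1)=\frac{(t-1)^2\big(9-(t+1)^2\big)}{18}\geqs0.
\end{equation}
By \cite{GJ}, $\sigma=\Sym^2\pi$ is a self-dual isobaric sum of unitary cuspidal representations, and $b(p)$ is its $p$-th coefficient. For $1<s\leqs2$ we have
\begin{align*}
\sum_{p\nmid M}(1+\eta(p))b(p)p^{-s}&=\log\big(L^M(s,\sigma)L^M(s,\sigma\otimes\eta)\big)+O(1),\\
\sum_{p\nmid M}(1+\eta(p))b(p)^2p^{-s}&=\log\big(L^M(s,\sigma\times\sigma)L^M(s,\sigma\times(\sigma\otimes\eta))\big)+O(1).
\end{align*}
The first product of $L$-functions is holomorphic at $s=1$, since $\pi\not\cong\pi\otimes\eta$. The second has a pole there: its first factor has a pole and its second factor does not vanish \cite{JS,Sh}. Hence the first sum is bounded above, and the second is at least $-\log(s-1)-O(1)$.

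Take $s=1+1/\log x$. For any bounded sequence $(r_p)$ we have $\sum_{p\leqs x}r_p/p=\sum_pr_pp^{-s}+O(1)$, so the lemma follows from \eqref{eq:ineq}.
\end{proof}

\subsection{An Application of the Nair--Tenenbaum Bound}

For $P\in\Z[T]$, let $\|P\|$ be the sum of the absolute values of its coefficients, and let $\rho_P(p)$ be the number of its roots modulo $p$. The following is a special case of \cite[Corollary 2]{He}, combined with the remark preceding that corollary.

\begin{thm}[Henriot]\label{thm:henriot}
There is an absolute constant $C_0$ with the following property. Let $G$ be a multiplicative function with $0\leqs G\leqs\tau^2$. Let $P\in\Z[T]$ be a primitive irreducible quadratic polynomial of discriminant $\Delta$. Then for $x\geqs C_0\|P\|^{1/7}$,
\[\sum_{x<n\leqs2x}G(|P(n)|)\ll x\prod_{p\mid\Delta}\Big(1+\frac1p\Big)^{C_0}\prod_{2<p\leqs x}\Big(1-\frac{\rho_P(p)}p\Big)\prod_{\substack{p\leqs x\\ p\nmid\Delta}}\Big(1+\frac{G(p)\rho_P(p)}p\Big),\]
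with an absolute implied constant.
\end{thm}

We deduce a bound for the sum of $F$ over an arbitrary ring class, once the rational multiples of a few ideals have been removed.

\begin{prop}\label{prop:class}
Let $d$ be prime to $M$ and let $\mathcal A\in\Pic(\OO_d)$. There is a set $\mathcal B(\mathcal A)$ of $O(R_d)$ ideals with the following properties. Let $\sum^*$ denote a sum over the ideals $\fb$ prime to $d$ which lie in $\mathcal A$ and are not of the form $x\fb_0$ with $x\in\Z$ and $\fb_0\in\mathcal B(\mathcal A)$. Then, uniformly in $d$ and $\mathcal A$,
\begin{equation}\label{eq:count}
\sideset{}{^*}\sum_{\Nm\fb\leqs X}1\ll\frac{R_dX}d\qquad\text{for all }X\geqs1,
\end{equation}
and
\begin{equation}\label{eq:saving}
\sideset{}{^*}\sum_{\Nm\fb\leqs X}F(\Nm\fb)\ll\frac{R_dX}d\cdot\frac{(\log\log X)^C}{(\log X)^{1/18}}\qquad\text{for all large }X\geqs d^{3/2}.
\end{equation}
\end{prop}

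\begin{proof}
Choose an invertible ideal $\fc$ of $\OO_d$ in $\mathcal A^{-1}$, and put $n=[\OO_d:\fc]$. For each $\fb$ in $\mathcal A$ there is an $\alpha\in\fc$ with $\fb\fc=\alpha\OO$, and then $|\alpha\alpha'|=n\Nm\fb$. After multiplying $\alpha$ by a power of $\varepsilon_d$, we may assume that $2j\leqs\log|\alpha/\alpha'|<2j+2$ for an integer $j$ with $0\leqs j\leqs R_d$. For each such $j$, define a Euclidean norm on $\fc$ by
\[\|\beta\|_j^2=\frac{\exp(-2j)\beta^2+\exp(2j)\beta'^2}n.\]
Then $\|\alpha\|_j^2\leqs9\Nm\fb$, and $\fc$ has covolume $d\sqrt D$ for this norm.

Fix $j$, and let $v_1,v_2$ be a reduced basis of $\fc$, of lengths $\mu_1\leqs\mu_2$. Thus $\mu_1\mu_2\asymp d$ and $\|xv_1+yv_2\|_j^2\geqs\frac12(x^2\mu_1^2+y^2\mu_2^2)$. If $\Nm\fb\leqs X$ and $\alpha=xv_1+yv_2$, it follows that
\begin{equation}\label{eq:box}
|x|\leqs5\sqrt X/\mu_1,\qquad|y|\leqs5\sqrt X/\mu_2.
\end{equation}
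Let $\mathcal B(\mathcal A)$ consist of the ideals $v_1(\fc\OO)^{-1}$, one for each $j$. This set does not depend on $X$, and the ideals in $\sum^*$ have $y\neq0$. There are $O(X/(\mu_1\mu_2))=O(X/d)$ pairs satisfying \eqref{eq:box} with $y\neq0$. Summing over $j$ gives \eqref{eq:count}.

We turn to \eqref{eq:saving}. As $\fc$ is invertible, the form
\[q(x,y)=\Nm_{K/\Q}(xv_1+yv_2)/n=A_0x^2+A_1xy+A_2y^2\]
is integral and primitive, of discriminant $Dd^2$, and $\Nm\fb=|q(x,y)|$. We have $1\leqs|A_0|\leqs\mu_1^2$, $|A_1|\leqs\mu_1\mu_2$ and $|A_2|\leqs\mu_2^2$. Put $J=\lceil5\sqrt X/\mu_1\rceil$. Since $\mu_1\ll\sqrt d\leqs X^{1/3}$, we have $J\gg X^{1/6}$ and $J\ll\sqrt X/\mu_1$.

Fix $y\neq0$ satisfying \eqref{eq:box}, and let $g=g(y)=\gcd(A_0,A_1y,A_2y^2)$. Then $g$ divides $A_0$, and it divides $y^2$ because $q$ is primitive. The polynomial
\[P(T)=q(T-5J,y)/g\]
is primitive and irreducible, of discriminant $Dd^2y^2/g^2$, and $\|P\|\ll X$. Let $G$ be the multiplicative function obtained from $F$ by changing its value at each prime $p\mid g$ to $4$. Comparing prime powers shows that $F(gm)\leqs\tau(g)^2G(m)$ for all $m$. Hence
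\[\sum_{|x|\leqs J}F(|q(x,y)|)\leqs\tau(g)^2\sum_{3J<m\leqs6J}G(|P(m)|),\]
and for large $X$ we may apply Theorem \ref{thm:henriot} to the right-hand side.

If $p\nmid MA_0dy$, then $\rho_P(p)=1+\eta(p)$ and $G(p)=|\lambda(p)|$. Each of the other primes alters the bound by a factor at most $(1+1/p)^C$. As $|MA_0dy|\ll X^2$, together they alter it by $O((\log\log X)^C)$. Lemma \ref{lem:primes} now gives
\begin{equation}\label{eq:row}
\sum_{|x|\leqs J}F(|q(x,y)|)\ll\tau(g)^2\,\frac{\sqrt X}{\mu_1}\cdot\frac{(\log\log X)^C}{(\log X)^{1/18}}.
\end{equation}

It remains to average over $y$. We have $\tau(g)^2\leqs\sum_{m\mid g}\tau_3(m)$, where $\tau_3$ is the ternary divisor function. Moreover $m\mid y^2$ if and only if $m^*\mid y$, where $m^*=\prod_{p^i\|m}p^{\lceil i/2\rceil}$. So for every $Y>0$,
\[\sum_{0<|y|\leqs Y}\tau(g(y))^2\leqs2Y\sum_{m\mid A_0}\frac{\tau_3(m)}{m^*}\leqs2Y\prod_{p\mid A_0}\Big(1+\frac Cp\Big)\ll Y(\log\log X)^C.\]
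Summing \eqref{eq:row} over $0<|y|\leqs5\sqrt X/\mu_2$, and then over $j$, we obtain \eqref{eq:saving}.
\end{proof}

Define the decreasing function $U(y)=(1+y)^{-2}\log(2+1/y)$ for $y>0$.

\begin{cor}\label{cor:smooth}
Let $d\mid c$, $\mathcal A\in\Pic(\OO_d)$ and $0<Y\leqs Q$. Then
\[h(d)\sideset{}{^*}\sum_\fb\frac{F(\Nm\fb)}{\sqrt{\Nm\fb}}\,U\Big(\frac{\Nm\fb}Y\Big)\ll\frac{\sqrt Y\,\LL^C}{(\log c)^{1/18}}+c^{3/4+\delta}.\]
\end{cor}

\begin{proof}
By \eqref{eq:class}, $h(d)R_d/d\ll\LL$. Split the sum into ranges $X/2<\Nm\fb\leqs X$, where $X$ runs over the powers of $2$. For $X<c^{3/2}$ we use \eqref{eq:count}, together with $F(n)\ll n^\delta$ and $U(\Nm\fb/Y)\ll\log c$. These ranges give $O(c^{3/4+\delta})$. For $X\geqs c^{3/2}$ we use \eqref{eq:saving} and the bound $\sum_X\sqrt X\,U(X/(2Y))\ll\sqrt Y$.
\end{proof}

\subsection{The Remaining Ideals}

\begin{prop}\label{prop:S2}
We have $S_2\ll c\,\LL^C(\log c)^{-1/18}$.
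\end{prop}

\begin{proof}
We first carry out the sum over $\chi$. Write $\fa=\fm\fb$, where $\fm$ is composed of primes dividing $c$ and $\fb$ is prime to $c$. Let $r=r(\fm)$ be the largest divisor of $c$ all of whose prime factors divide $\Nm\fm$. Then $(r,c/r)=1$, and $\chi(\fa)=0$ unless $\chi\in X_{c/r}$. For $e\mid c/r$, define the Dirichlet polynomial
\[B_{r,e}(u)=\prod_{p^i\|r}\big(1+p^{-4iu}\big)\prod_{p\|e}p^{-4u}\prod_{\substack{p^i\|e\\ i\geqs2}}\big(p^{-4iu}-p^{-4(i-1)u}\big)=\sum_{t\geqs1}\beta_{r,e}(t)\,t^{-4u}.\]
Its coefficients satisfy
\begin{equation}\label{eq:beta}
\sum_t|\beta_{r,e}(t)|\leqs2^{\omega(re)},\qquad\sum_{e\mid c/r}\sum_t\frac{|\beta_{r,e}(t)|}{t^2}\leqs\prod_p\Big(1+\frac C{p^2}\Big)\ll1.
\end{equation}
For $\chi\in X_{c/r}$ we have
\[\prod_{p^i\|c/c_\chi}\big(1+p^{-4iu}\big)=\sum_{e\,\mid\,c/(rc_\chi)}B_{r,e}(u),\]
because the sum factors over the primes and each factor telescopes. The condition on $e$ says that $\chi\in X_d$, where
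\[d=c/(re).\]
The ideal $\fa$ is prime to $d$, so $\sum_{\chi\in X_d}\chi(\fa)$ equals $h(d)$ if $\fa$ is trivial in $G_d$, and is zero otherwise. We also have
\[\frac1{2\pi i}\int_{(2)}y^{-u}\gamma(u)\frac{du}{u^2}\ll U(y).\]
This is immediate for $y\geqs1$, and follows for $y<1$ on moving the line to $\mathrm{Re}(u)=-1/2$. Using \eqref{eq:length} and \eqref{eq:major}, we arrive at
\begin{equation}\label{eq:S2}
S_2\ll\sum_\fm\sum_{e\mid c/r}\sum_t|\beta_{r,e}(t)|\;h(d)\sum_\fb\frac{F(\Nm(\fm\fb))}{\sqrt{\Nm(\fm\fb)}}\,U\Big(\frac{t^4\Nm(\fm\fb)}Q\Big).
\end{equation}
Here $\fb$ runs over the ideals prime to $c$ for which $\fm\fb$ is trivial in $G_d$ and not stable.

For given $\fm$ and $d$, the ideals $\fb$ lie in at most $2^{\omega(D)}$ classes $\mathcal A\in\Pic(\OO_d)$. Call $\fb$ \emph{exceptional} if it is a rational multiple of a member of $\mathcal B(\mathcal A)$, where $\mathcal A$ is its class.

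Consider first the ideals which are not exceptional. We have $F(\Nm(\fm\fb))=F(\Nm\fm)F(\Nm\fb)$. Apply Corollary \ref{cor:smooth} with $Y=Q/(t^4\Nm\fm)$, and sum over $e$ and $t$ by means of \eqref{eq:beta}. The contribution to \eqref{eq:S2} is
\[\ll\frac{c\,\LL^C}{(\log c)^{1/18}}\sum_\fm\frac{F(\Nm\fm)}{\Nm\fm}+c^{3/4+\delta}\sum_\fm\frac{F(\Nm\fm)}{\sqrt{\Nm\fm}}.\]
The first sum over $\fm$ is at most $\prod_{p\mid c}(1+C/p)\ll\LL^C$, and the second is at most $C^{\omega(c)}\ll c^\delta$. So this contribution satisfies the required bound.

Now let $\fb=x\fb_0$ be exceptional, with $x\geqs1$. There are $O(R_d)$ choices for $\fb_0$. The ideal $\fa_0=\fm\fb_0$ is prime to $d$, trivial in $G_d$ and not stable, since $x\fa_0$ has these properties. By Lemma \ref{lem:gap},
\[\Nm\fa_0\geqs\max(\Nm\fm,Y_d),\qquad\text{where}\quad Y_d=\exp\Big(\frac{(\log d)^2}{6R_d}\Big).\]
(For $d=1$ this is trivial.) It follows that
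\[\frac{F(x^2\Nm\fa_0)}{x\sqrt{\Nm\fa_0}}\ll\frac{\tau(x^2)^2}x(\Nm\fa_0)^{-1/3}\leqs\frac{\tau(x^2)^2}x(Y_d\,\Nm\fm)^{-1/6}.\]
We have $\sum_x\tau(x^2)^2x^{-1}U(x^2/Q)\ll(\log c)^C$ and $h(d)R_d\ll d\LL$. For fixed $r$, the sum of $(\Nm\fm)^{-1/6}$ over the $\fm$ with $r(\fm)=r$ is at most $C^{\omega(r)}$. For fixed $d$, there are at most $2^{\omega(c/d)}$ pairs $(r,e)$, since $r$ and $e$ are coprime. Hence, by \eqref{eq:beta}, the exceptional ideals contribute
\[\ll(\log c)^C\sum_{d\mid c}C^{\omega(c/d)}\,d\,Y_d^{-1/6}.\]
The divisors $d\leqs\sqrt c$ give $O(c^{1/2+\delta})$. If $d>\sqrt c$, then $R_d\leqs R_c\leqs(\log c)^{3/2}$, so $\log Y_d\geqs\frac1{24}\sqrt{\log c}$. Since $\sum_{d\mid c}C^{\omega(c/d)}d\ll c\log c$, these divisors give
\[O\big(c(\log c)^C\exp(-\tfrac1{144}\sqrt{\log c})\big).\]
This completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

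\subsection{Proof of the Asymptotic Formula}

The formula in Theorem \ref{thm:moment} follows from Lemma \ref{lem:afe} and Propositions \ref{prop:S1} and \ref{prop:S2}. Since $\nu(\chi)\geqs1$, Lemma \ref{lem:Z} and \eqref{eq:class} show that the main term is
\[\gg h(c)\,\LL^{-C}\log c\gg\frac{c\log c}{R_c}\,\LL^{-C}\geqs c(\log c)^{-1/20}\LL^{-C}.\]
This proves Theorem \ref{thm:moment}.

Along a suitable sequence of conductors, the main term takes a simpler form. We use the notation of Lemma \ref{lem:lucas}.

\begin{cor}
Let $c=c_n$, where $n$ tends to infinity through the primes congruent to $1$ modulo $n_0$. Then
\[\frac1{h(c)}\sum_{\chi\in X_c}\nu(\chi)L'(\half,f,\xi\chi)\sim4Z(\half)\log c.\]
\end{cor}

\begin{proof}
Let $\fp$ be a prime of $K$ above a prime $p\mid c$. Then $\varepsilon^{2n}\equiv1\bmod\fp$. If $\varepsilon^2\equiv1\bmod\fp$, then $c\equiv\pm n\bmod\fp$, so $p=n$. Otherwise $n$ divides $p-\eta(p)$, since $\varepsilon$ has norm $1$. In both cases $p\geqs n-1$. As $\log c\ll n$, we get $\sum_{p\mid c}1/p\ll1/\log n$.

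It follows that $Z(\half,\chi)\to Z(\half)$ uniformly in $\chi$. By \eqref{eq:class} and Lemmas \ref{lem:lucas} and \ref{lem:gap}, it also follows that $h(c)\asymp c/\log c$ and that $h(c/e)\ll h(c)/e$ for $e\leqs\sqrt c$. Therefore
\[\sum_{\chi\in X_c}\nu(\chi)=\sum_{\substack{e\mid c\\ e\text{ squarefree}}}h(c/e)\sim h(c),\]
and we conclude by Theorem \ref{thm:moment}.
\end{proof}

\subsection{The Number of Simple Zeros}

We use the following theorem of Wu \cite{Wu}. Fix a cuspidal representation $\Pi$ of $\GL_2$ over a number field, with unitary central character. Then for all unitary Hecke characters $\psi$, of analytic conductor $\mathfrak C(\psi)$,
\[L(\half,\Pi\otimes\psi)\ll\mathfrak C(\psi)^{1/2-(1-2\theta)/8+\delta},\]
where $\theta$ is any exponent towards the Ramanujan conjecture for $\GL_2$. By \cite{BB} we may take $\theta=7/64$.

\begin{lem}\label{lem:sub}
For $\chi\in X_c$, we have $L'(\half,f,\xi\chi)\ll c^{103/128+\delta}$.
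\end{lem}

\begin{proof}
The character $\chi|\cdot|^{it}$ has analytic conductor $O(c^2(1+|t|)^2)$. Hence
\[L(s,f,\xi\chi)\ll c^{103/128+\delta}(1+|s|)\]
on the line $\mathrm{Re}(s)=\half$. By the Phragm\'en--Lindel\"of principle, this also holds for $\half\leqs\mathrm{Re}(s)\leqs2$. By Proposition \ref{prop:fe}, it then holds on the whole circle $|s-\half|=1/\log c$. The lemma follows from Cauchy's formula.
\end{proof}

\begin{thm}\label{thm:main}
Let $\delta>0$. For every sufficiently large $c$ in the infinite set $\mathcal{C}$, there are at least $c^{25/128-\delta}$ characters $\chi\in X_c$ such that $\xi\chi$ has order greater than $(\log c)^{1/6}$ and $L(s,f,\xi\chi)$ has a simple zero at $s=\half$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fe}, $L(\half,f,\xi\chi)=0$ for all $\chi\in X_c$. Since $1/20<1/19$, Theorem \ref{thm:moment} gives
\[\sum_{\chi\in X_c}\nu(\chi)\,|L'(\half,f,\xi\chi)|\gg\frac c{\log c}.\]
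By Lemma \ref{lem:sub} and the bound $\nu(\chi)\leqs2^{\omega(c)}$, each term is at most $c^{103/128+o(1)}$. So at least $c^{25/128-o(1)}$ terms are non-zero.

It remains to discard the characters of small order. Every prime $p\mid c$ is odd and unramified in $K$, so $(\OO/p^i\OO)^\times/(\Z/p^i\Z)^\times$ is cyclic. Hence $G_c$ is generated by $\omega(c)+O(1)$ elements. For each $j\geqs1$, there are therefore at most $j^{\omega(c)+O(1)}$ characters $\chi\in X_c$ with $(\xi\chi)^j=1$. Now $\omega(c)\leqs(1+o(1))\log c/\log\log c$. Thus $\xi\chi$ has order at most $(\log c)^{1/6}$ for no more than $c^{1/6+o(1)}$ characters $\chi$. As $1/6<25/128$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:elliptic}
Let $E/\Q$ be an elliptic curve of conductor $N$, and let $K$ be a real quadratic field with $\eta(N)=-1$. Then there are irreducible two-dimensional Artin representations $\varrho$ induced from $K$, cutting out totally real dihedral extensions of $\Q$ of arbitrarily large degree, such that
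\[\ord_{s=1}L(E,\varrho,s)=1.\]
\end{cor}

\begin{proof}
Let $f$ be the newform attached to $E$. Then $w(f,1)=\eta(N)=-1$, so Theorem \ref{thm:main} applies with $\xi=1$. Let $\chi$ be one of the characters it provides, of order $m>2$, and let $\varrho$ be the representation of $\mathrm{Gal}(\overline{\Q}/\Q)$ induced from $\chi$. The conjugate of $\chi$ is $\chi^{-1}$, and $\chi$ is trivial at the infinite places. Hence $\varrho$ is irreducible and cuts out a totally real dihedral field of degree $2m$. Finally, $L(E,\varrho,s)=L(s-\half,f,\chi)$.
\end{proof}

\end{document}
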